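\documentclass[reqno]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\RNs{{\mathbb R}^N_*}
\newcommand\Sph{{\mathbb S}}
\newcommand\Loc{{\mathrm{loc}}}
\newcommand\K{{\mathcal K}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\re{\operatorname{Re}}
\newcommand\Step[1]{\medskip\noindent{\bf Step~#1.}\quad}

\begin{document}

\title[Persistent singularities in the optimal range]{Persistent singularities of the nonlinear heat equation: the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K91; secondary 35K58, 35C06, 35K67, 35A21}
\keywords{Nonlinear heat equation, persistent singularities, moving singularities, sign-changing solutions, inverse square potential}

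\begin{abstract}
We consider solutions of $\partial_tu=\Delta u+|u|^\alpha u$ on $\R^N$, $N\ge3$, $\alpha>\frac2{N-2}$, which keep the singularity of the stationary solution $\beta^{\frac1\alpha}|x|^{-\frac2\alpha}$ during a time interval. Cazenave, Dickstein, Naumkin and Weissler obtained such solutions from a perturbation theorem, valid below an exponent $\alpha_0<\frac4{N-2}$ imposed by Hardy's inequality. We prove that this theorem holds for all $\alpha<\frac4{N-2}$ and fails for all $\alpha\ge\frac4{N-2}$. For $\alpha<\frac4{N-2}$ we also show that the singularity can travel along a curve $\xi$, with asymptotics uniform in time, if and only if $|\xi(t)-\xi(s)|=o(|t-s|^{\frac12})$. Finally, in the same range and for every $\mu\in\R$, each initial value that is bounded away from the origin and equals $(\mu+O(|x|^\varepsilon))|x|^{-\frac2\alpha}$ near it gives rise to infinitely many sign-changing solutions with a persistent singularity.
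\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with singular solutions of
\begin{equation}\label{NLH}
\partial_tu=\Delta u+|u|^\alpha u
\end{equation}
on $\R^N$. We assume throughout that $N\ge3$ and $\alpha>\frac2{N-2}$, and we write $\RNs=\R^N\setminus\{0\}$. The equation then has the stationary solution
\[
\Phi(x)=\beta^{\frac1\alpha}|x|^{-\frac2\alpha},\qquad \beta=\frac2\alpha\Bigl(N-2-\frac2\alpha\Bigr)>0 .
\]
We look for solutions, of any sign, that keep this singularity, in the sense that
\begin{equation}\label{sing}
|x|^{\frac2\alpha}u(t,x)\to\beta^{\frac1\alpha}\quad\text{as }x\to0
\end{equation}
for all $t$ in an interval.

Stationary and self-similar solutions of this kind are plentiful when
\begin{equation}\label{sub}
\frac2{N-2}<\alpha<\frac4{N-2}.
\end{equation}
We refer to \cite{SZ,MP} and \cite[Section~6]{CDNW3} for stationary solutions, to \cite{Naito} for positive self-similar ones, and to \cite{CDNW1} for sign-changing self-similar ones. For $\alpha\ge\frac4{N-2}$, in contrast, $\Phi$ is the only positive, radially symmetric, forward self-similar solution satisfying \eqref{sing}. See Quittner \cite{Q} and, for the critical exponent, Naito \cite[Theorem~1.2]{Naito}.

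As far as we know, the Cauchy problem with this singularity has been treated only when
\[
\alpha<\alpha_0=\frac4{N-4+2\sqrt{N-1}}\in\Bigl(\frac2{N-2},\frac4{N-2}\Bigr).
\]
In that range, Sato and Yanagida \cite{SY1,SY2} used comparison arguments to construct positive solutions whose singularity follows a sufficiently smooth curve. (For the endpoint $\alpha=\frac2{N-2}$, where the singularity is different, see \cite{T}.) In the same range, Cazenave, Dickstein, Naumkin and Weissler \cite[Theorem~1.1]{CDNW3} proved a perturbation theorem with no sign condition. It applies to initial values that coincide near the origin with that of a given singular function $U$. They ask whether $\alpha<\alpha_0$ is necessary, whether the exact coincidence can be relaxed, and whether decay at infinity is preserved.

Our first two theorems determine the exponents for which the perturbation theorem is true. We set
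\begin{equation}\label{eta}
\eta=\begin{cases}
\frac{N-2}2-\sqrt{\frac{(N-2)^2}4-\beta(\alpha+1)}&\text{if }\beta(\alpha+1)<\frac{(N-2)^2}4,\\[2pt]
\frac{N-2}2&\text{otherwise.}
\end{cases}
\end{equation}
Under \eqref{sub} we have $0<\eta<\frac2\alpha$, and the first case occurs exactly when $\alpha<\alpha_0$.

\begin{thrm}\label{T1}
Assume \eqref{sub}. Let $S>0$ and let $U\in C((0,S)\times\RNs)$ satisfy
\begin{equation}\label{hypU}
\bigl|\,|x|^{\frac2\alpha}U(t,x)-\beta^{\frac1\alpha}\bigr|\le C_U\Bigl[\Bigl(\frac{|x|}{|x|+\sqrt t}\Bigr)^\rho+|x|^{\frac2\alpha}\Bigr]
\end{equation}
for some $C_U,\rho>0$. Suppose that $U(t)\to U_0$ in $L^1_\Loc(\R^N)$ as $t\to0$. There is an integer $\ell=\ell(N,\alpha,C_U,\rho)$ with the following property. If $u_0$ is measurable and
\begin{equation}\label{hypu0}
|u_0-U_0|\le M\min\{1,|x|^{2\ell}\}
\end{equation}
for some $M>0$, then there are $T\in(0,S)$ and $u\in L^{\alpha+1}_\Loc((0,T)\times\R^N)\cap C((0,T)\times\RNs)$ such that
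\begin{equation}\label{pert}
\partial_tu-\Delta u-|u|^\alpha u=\partial_tU-\Delta U-|U|^\alpha U\quad\text{in }\mathcal D'((0,T)\times\R^N),
\end{equation}
$u(t)\to u_0$ in $L^1_\Loc(\R^N)$ as $t\to0$, and
\begin{equation}\label{est}
|u(t,x)-U(t,x)|\le C(1+|x|^{-\eta}),\qquad 0<t<T,\ x\ne0 .
\end{equation}
In particular \eqref{sing} holds for $0<t<T$. If $u_0-U_0\to0$ as $|x|\to\infty$, then $u-U\to0$ as $|x|\to\infty$, uniformly in $t$.
\end{thrm}

\begin{thrm}\label{T2}
Assume $\alpha\ge\frac4{N-2}$. Let $u\in C((0,T)\times\RNs)$ solve \eqref{NLH} in $\mathcal D'((0,T)\times\RNs)$, be bounded on $(0,T)\times\{|x|>\delta\}$ for each $\delta>0$, and satisfy \eqref{sing} for each $t\in(0,T)$. Then $u\equiv\Phi$ in each of the following cases.
\begin{enumerate}[{\rm(i)}]
\item $u$ is radially symmetric.
\item The limit \eqref{sing} is uniform in $t\in(0,T)$, and $u(t)$ converges in $L^1_\Loc(\RNs)$, as $t\to0$, to a radially symmetric function.
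\end{enumerate}
\end{thrm}

\begin{rmrk}
\begin{enumerate}[{\rm(i)}]
\item Theorem~\ref{T1} contains \cite[Theorem~1.1]{CDNW3}, with the same estimate \eqref{est}. That result is the case where $\alpha<\alpha_0$, $\rho$ has a particular value, and $u_0=U_0$ near the origin.
\item Theorem~\ref{T1} fails for every $\alpha\ge\frac4{N-2}$, whatever exponent $\eta<\frac2\alpha$ is used in \eqref{est}. To see this, take $U=\Phi$ and $u_0=\Phi+w_0$, where $w_0\in C_c^\infty(\RNs)$ is radial and nonzero, and apply Theorem~\ref{T2}(ii). No symmetry of the solution is assumed, and $w_0$ may be arbitrarily small.
\item Under \eqref{sub}, every radially symmetric stationary or self-similar solution with the singularity \eqref{sing} satisfies \eqref{hypU} with $S=1$. This follows from Lemma~\ref{Lprof} and \cite[Proposition~6.1]{CDNW3}. Hence Theorems~1.3 and~1.4 of \cite{CDNW3} extend to the range \eqref{sub} as well.
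\end{enumerate}
\end{rmrk}

When $U$ is self-similar, we can weaken \eqref{hypu0} considerably and let the singularity move. From now on, an \emph{initial value} is a function $u_0\in L^1_\Loc(\R^N)$ that is bounded on $\{|x|>\delta\}$ for every $\delta>0$. A \emph{curve} is a function $\xi\in C([0,1],\R^N)$ with $\xi(0)=0$. Given $T\le1$, a \emph{solution along $\xi$} on $(0,T)$ is a solution of \eqref{NLH} in $\mathcal D'((0,T)\times\R^N)$ that is continuous for $x\neq\xi(t)$ and satisfies $|u|\le C(1+|x-\xi(t)|^{-\frac2\alpha})$. Initial values are attained in $L^1_\Loc(\R^N)$.

\begin{thrm}\label{T3}
Assume \eqref{sub}. Let $\xi$ be a curve, and let $u_0$ be an initial value such that $|x|^{\frac2\alpha}u_0(x)\to\beta^{\frac1\alpha}$ as $x\to0$. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item For some $T>0$ there is a solution $u$ along $\xi$ with $u(0)=u_0$ such that $|x|^{\frac2\alpha}u(t,\xi(t)+x)\to\beta^{\frac1\alpha}$ as $x\to0$, uniformly in $t\in(0,T)$.
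\item For some $T>0$, $|\xi(t)-\xi(s)|=o(|t-s|^{\frac12})$ as $t-s\to0$, uniformly in $s,t\in[0,T]$.
\end{enumerate}
If they hold and $u_0\ge0$, then $u$ can be chosen positive.
\end{thrm}

A \emph{singular profile} is a solution $f\in C^2(0,\infty)$ of
\[
f''+\Bigl(\frac{N-1}r+\frac r2\Bigr)f'+\frac1\alpha f+|f|^\alpha f=0
\]
such that $r^{\frac2\alpha}f(r)\to\beta^{\frac1\alpha}$ as $r\to0$. It defines a self-similar solution and a number $\mu$ (see Lemma~\ref{Lprof}) by
\begin{equation}\label{ss}
U(t,x)=t^{-\frac1\alpha}f\Bigl(\frac{|x|}{\sqrt t}\Bigr),\qquad \mu=\lim_{r\to\infty}r^{\frac2\alpha}f(r).
\end{equation}

\begin{thrm}\label{T4}
Assume \eqref{sub}. Let $f$ be a singular profile, and let $U,\mu$ be given by \eqref{ss}. Let $\xi$ be a curve that is H\"older continuous with an exponent larger than $\frac12$. Let $u_0$ be an initial value such that, for some $\varepsilon>0$,
\begin{equation}\label{hypmu}
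|x|^{\frac2\alpha}u_0(x)=\mu+O(|x|^\varepsilon)\quad\text{as }x\to0 .
\end{equation}
Then there are $T>0$ and a solution $u$ along $\xi$ with $u(0)=u_0$ such that
\begin{equation}\label{close}
\sup_{0<t<T}|x|^{\frac2\alpha}\,|u(t,\xi(t)+x)-U(t,x)|\to0\quad\text{as }x\to0 .
\end{equation}
\end{thrm}

\begin{crllr}\label{Cor}
Assume \eqref{sub}, and let $\mu$ be any real number. Let $\xi$ be as in Theorem~\ref{T4}, for instance $\xi\equiv0$, and let the initial value $u_0$ satisfy \eqref{hypmu}. There are infinitely many solutions along $\xi$ with $u(0)=u_0$, each on its own interval $(0,T)$, such that for all $t\in(0,T)$ the function $u(t)$ changes sign and $|x|^{\frac2\alpha}u(t,\xi(t)+x)\to\beta^{\frac1\alpha}$ as $x\to0$. No two of them coincide near $t=0$.
\end{crllr}

In \cite[Corollary~1.5]{CDNW3}, one such solution is obtained when $\alpha<\alpha_0$, $\xi\equiv0$, $\mu$ belongs to a certain sequence, and $u_0=\mu|x|^{-\frac2\alpha}$ near $0$. Note that Corollary~\ref{Cor} with $\mu=0$ covers all bounded initial values.

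Let us explain the proofs. The linearization at $\Phi$ is $\partial_t-H$, where $H=\Delta+\beta(\alpha+1)|x|^{-2}$. For $\alpha_0<\alpha<\frac4{N-2}$ the potential exceeds the Hardy constant, and there is no positive heat kernel \cite{BG}. However, a fixed-point argument needs neither positivity nor the semigroup property. It needs only a real fundamental solution with good bounds.

The Hardy constant is exceeded only on radial functions, and there we use the real part of a Bessel kernel of imaginary order. Complex realizations of such operators are known from Bruneau, Derezi\'nski and Georgescu \cite{BDG}, and from Metafune and Sobajima \cite{MS}, who showed that they can generate analytic semigroups on $L^2$. We control the nonradial part by passing to dimension $N+2$, where the same potential is below the Hardy constant. Theorem~\ref{T1} then follows by the device of \cite{CDNW2,CDNW3}, which is to gain smallness from a high power of $t$.

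Theorems~\ref{T3} and~\ref{T4} involve sources that are too singular for this kernel. We subtract from it a solution emitted from the origin. This gives a parabolic counterpart of the weighted right inverses of Mazzeo and Pacard \cite{MP}. A self-similar solution may also have unstable modes, which we handle by solving in similarity variables on the whole time axis, in the spirit of Jia and \v Sver\'ak \cite{JS}.

Theorem~\ref{T2} is a unique continuation result. We show that $u-\Phi$ vanishes to infinite order at the origin, and conclude with Poon's frequency function \cite{Poon}. The critical exponent requires an additional convexity argument.

One question remains open. We have not been able to replace $O(|x|^\varepsilon)$ by $o(1)$ in \eqref{hypmu} for general $\mu$, as Theorem~\ref{T3} does for $\mu=\beta^{\frac1\alpha}$.

Section~\ref{S2} fixes the notation. The linear theory is developed in Section~\ref{S3}, and Theorem~\ref{T1} is proved in Section~\ref{S4}. Sections~\ref{S5} and~\ref{S6} treat singular profiles and the equation linearized around them. Theorems~\ref{T3} and~\ref{T4} are proved in Section~\ref{S7}. Theorem~\ref{T2} is proved in Section~\ref{S8}, using an estimate established in Appendix~\ref{SA}.

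\section{Elementary properties of the exponents}\label{S2}

We set
\[
m=\frac2\alpha,\quad n=\frac{N-2}2,\quad L=\beta^{\frac1\alpha},\quad c=\beta(\alpha+1),\quad g(u)=|u|^\alpha u,
\]
so that $g'(\Phi)=c|x|^{-2}$ and $m<N-2$. Condition \eqref{sub} amounts to $m>n$. For $j\ge0$, let $\nu_j\in[0,\infty)\cup i(0,\infty)$ be the square root of $(j+n)^2-c$. Then $\eta=n-\re\nu_0>0$, and we put $\eta^*=n+\re\nu_0$.

\begin{lmm}\label{Lexp}
We have $\nu_1=|m+1-n|$, so that $\nu_j$ is real for $j\ge1$. Moreover:
\begin{enumerate}[{\rm(i)}]
\item if $\alpha<\frac4{N-2}$, then $c<\frac{N^2}4$ and $n-\nu_1\le\eta\le\eta^*<m=n+\nu_1-1$;
\item if $\alpha=\frac4{N-2}$, then $m=n=\eta$;
\item if $\alpha>\frac4{N-2}$, then $m<\eta$.
\end{enumerate}
\end{lmm}

\begin{proof}
Since $c=(m+2)(N-2-m)$, we have $\nu_1^2=\frac{N^2}4-c=(m+1-n)^2$. Also $\nu_0^2=n^2-c<n^2-\beta=(m-n)^2$. Thus $\re\nu_0<|m-n|$ if $m\ne n$, and $\re\nu_0=0$ if $m=n$. All the claims follow.
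\end{proof}

If $Y$ is a spherical harmonic of degree $j$, then $H(\psi(r)Y)=(H_{\nu_j}\psi)Y$, where
\[
H_\nu=\partial_r^2+\frac{N-1}r\partial_r+\frac{n^2-\nu^2}{r^2}.
\]
We write $DF(t)=\int_0^te^{(t-s)\Delta}F(s)\dd s$. Interior $L^q$ and Schauder estimates for the heat equation \cite{Lieb} are used freely, usually on cylinders of size comparable to $|x|$.

\section{The nonhomogeneous heat equation beyond the Hardy constant}\label{S3}

For $\nu\in[0,\infty)\cup i(0,\infty)$ and $t,r,s>0$, let
\[
k_\nu(t,r,s)=\frac{(rs)^{-n}}{2t}\,e^{-\frac{r^2+s^2}{4t}}I_\nu\Bigl(\frac{rs}{2t}\Bigr),\qquad
I_\nu(z)=\sum_{j\ge0}\frac{(z/2)^{\nu+2j}}{j!\,\Gamma(\nu+j+1)}.
\]
Bessel's equation gives $\partial_tk_\nu=H_\nu k_\nu$, in either space variable. Recall that $I_\nu(z)=(2\pi z)^{-\frac12}e^z(1+O(z^{-1}))$ as $z\to+\infty$, also for complex $\nu$ \cite{W}. Hence $k_\nu(t,r,s)r^{N-1}\dd r$ tends to the Dirac mass at $s$ as $t\to0$. Therefore
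\begin{equation}\label{fund}
\int_0^\infty\!\!\int_0^\infty k_\nu(t,r,s)\,(-\partial_t-H_\nu)\psi(t,r)\,r^{N-1}\dd r\dd t=\psi(0,s)
\end{equation}
for all $\psi\in C_c^\infty(\R\times(0,\infty))$. All kernels in this section are homogeneous of degree $-N$ under $(t,r,s)\mapsto(\lambda^2t,\lambda r,\lambda s)$.

\begin{lmm}\label{Lk}
If $n-\re\nu\le a\le b<n+\re\nu+2$, then
\begin{equation}\label{kest}
\int_0^\infty|k_\nu(t,r,s)|\,s^{N-1-b}\dd s\le Cr^{-a}(r^2+t)^{-\frac{b-a}2}.
\end{equation}
If the integral is restricted to $s\ge\frac12\sqrt t$, the upper bound on $b$ is not needed.
\end{lmm}

\begin{proof}
By scaling, take $t=1$. The behavior of $I_\nu$ at $0$ and at $\infty$ gives
\[
|k_\nu(1,r,s)|\le C(rs)^{\re\nu-n}(1+rs)^{-\re\nu-\frac12}e^{-\frac{(r-s)^2}4}.
\]
The upper bound on $b$ serves only to make the integral converge at $s=0$. For $r\le1$, the integral is at most $Cr^{\re\nu-n}\le Cr^{-a}$. For $r\ge1$, the interval $(\frac r2,2r)$ contributes at most $Cr^{-b}$, and its complement at most $Ce^{-r^2/32}$.
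\end{proof}

In the rest of this section we assume \eqref{sub}. We first modify the radial kernel so that it accepts more singular sources.

\begin{lmm}\label{Lren}
There is a continuous kernel $\widetilde k$, with the same homogeneity, that satisfies \eqref{fund} with $\nu=\nu_0$, and satisfies \eqref{kest} whenever $\eta^*<a\le b<m+3$.
\end{lmm}

\begin{proof}
Let $\nu=\nu_0$. The function $s^{n-\nu}k_\nu$ is entire in $s^2$, so that
\[
k_\nu(t,r,s)=s^{\nu-n}\sum_{j\ge0}\gamma_j(t,r)s^{2j},\qquad
\gamma_0(t,r)=\frac{r^{\nu-n}\,t^{-1-\nu}}{2^{2\nu+1}\Gamma(\nu+1)}e^{-\frac{r^2}{4t}} .
\]
The equation in the variable $s$ gives $\partial_t\gamma_{j-1}=4j(\nu+j)\gamma_j$. Thus $\gamma_j=\frac{c_j}{j!}\partial_t^j\gamma_0$, where $c_0=1$ and $c_j=[4^j(\nu+1)\cdots(\nu+j)]^{-1}$. Extended by $0$ for $t\le0$, the function $\gamma_0$ is a smooth solution of $\partial_t\gamma_0=H_\nu\gamma_0$ on $\R\times(0,\infty)$.

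Choose $\varphi\in C_c^\infty((1,2),\mathbb C)$ with $\int(-\sigma)^j\varphi(\sigma)\dd\sigma=c_j$ for $0\le j<N$, and set
\[
\widetilde k(t,r,s)=k_\nu(t,r,s)-s^{\nu-n}\int_1^2\gamma_0(t-s^2\sigma,r)\varphi(\sigma)\dd\sigma .
\]
The subtracted term solves the homogeneous equation on $\R\times(0,\infty)$ and vanishes for $t\le s^2$. Hence \eqref{fund} is preserved.

To prove \eqref{kest}, take $t=1$. For $s\le\frac12$, factor out $s^{\nu-n}$ and expand both terms in powers of $s^2$. The first $N$ coefficients cancel, and Taylor's formula gives
\[
|\widetilde k(1,r,s)|\le Cs^{2N-\eta}\,r^{-\eta}e^{-\frac{r^2}8}.
\]
This is integrable against $s^{N-1-b}$, because $b<N+1$ and $\eta\le n$. For $s\ge\frac12$, the term $k_\nu$ is covered by Lemma~\ref{Lk}. The subtracted term vanishes for $s\ge1$, and its contribution from $\frac12\le s\le1$ is at most
\[
C\int_0^1|\gamma_0(t,r)|\dd t\le Cr^{-\eta}e^{-\frac{r^2}8}\int_0^1t^{-1-\re\nu}e^{-\frac{r^2}{8t}}\dd t\le Cr^{-a}e^{-\frac{r^2}8},
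\]
since $a>\eta^*=\eta+2\re\nu$.
\end{proof}

We turn to the nonradial part. Let $Z^N_j(z)=\frac{j+n}{n|\Sph^{N-1}|}C_j^n(z)$, where $C_j^n$ is the Gegenbauer polynomial. Then $Z_j^N(\theta\cdot\theta')$ is the kernel of the projection onto the spherical harmonics of degree $j$. Set
\[
K^\perp(t,r,s,z)=\sum_{j\ge1}k_{\nu_j}(t,r,s)Z_j^N(z),\qquad -1\le z\le1 .
\]
This series and its $z$-derivative converge locally uniformly. Indeed, $I_\nu(x)\le(x/2)^\nu e^x/\Gamma(\nu+1)$ for $\nu\ge0$, while $Z^N_j$ and its derivative grow polynomially in $j$.

\begin{lmm}\label{Lperp}
$\displaystyle\int_{\Sph^{N-1}}|K^\perp(t,r,s,\theta_1)|\dd\theta\le Ck_{\nu_1}(t,r,s)$, where $C$ depends only on $N$.
\end{lmm}

\begin{proof}
The identities $(C_j^n)'=2nC_{j-1}^{n+1}$ and $|\Sph^{N+1}|=\frac\pi{n+1}|\Sph^{N-1}|$ give $(Z_j^N)'=2\pi Z_{j-1}^{N+2}$. Hence
\[
\partial_zK^\perp=2\pi rs\sum_{j\ge0}\frac{(rs)^{-n-1}}{2t}e^{-\frac{r^2+s^2}{4t}}I_{\nu_{j+1}}\Bigl(\frac{rs}{2t}\Bigr)Z_j^{N+2}(z),
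\]
where $\nu_{j+1}^2=(j+\frac N2)^2-c$. By Lemma~\ref{Lexp}, $c$ is less than $\frac{N^2}4$, the Hardy constant of $\R^{N+2}$. The sum is the classical expansion in spherical harmonics of the heat kernel of the Friedrichs realization of $\Delta+c|x|^{-2}$ on $\R^{N+2}$; see for instance \cite{HZ}. That semigroup preserves positivity. Therefore $h(z)=K^\perp(t,r,s,z)$ is nondecreasing.

Since $h(\theta_1)$ has mean zero on the sphere, $\int|h|\le2\int|h-h(0)|$. On each hemisphere $\{\pm\theta_1>0\}$, the function $|h-h(0)|$ is nondecreasing in $|\theta_1|$. Chebyshev's integral inequality gives
\[
\int|h-h(0)|\dd\theta\le C\int|h-h(0)|\,|\theta_1|\dd\theta=C\int h(\theta_1)\,\theta_1\dd\theta=Ck_{\nu_1}(t,r,s).
\]
The last equality holds because $\theta_1$ is a spherical harmonic of degree $1$.
\end{proof}

We now define the real, continuous kernel
\[
\K(t,x,y)=\frac{\re k_{\nu_0}(t,|x|,|y|)}{|\Sph^{N-1}|}+K^\perp\Bigl(t,|x|,|y|,\frac{x\cdot y}{|x||y|}\Bigr).
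\]
We set $GF(t,x)=\int_0^t\int\K(t-s,x,y)F(s,y)\dd y\dd s$ for $t>0$, and $GF=0$ for $t\le0$. Replacing $k_{\nu_0}$ by $\widetilde k$ defines $\widetilde\K$ and $\widetilde G$.

\begin{prpstn}\label{Plin}
If $\eta\le a\le b<\eta^*+2$, then
\begin{equation}\label{Kest}
\int_{\R^N}|\K(t,x,y)|\,|y|^{-b}\dd y\le C|x|^{-a}(|x|^2+t)^{-\frac{b-a}2}.
\end{equation}
If moreover $|F(t,x)|\le\phi(t)|x|^{-b}$, where $\phi\in L^1_\Loc(\R)$ vanishes for $t<0$, then $(\partial_t-H)GF=F$ in $\mathcal D'(\R\times\RNs)$. The same statements hold for $\widetilde\K$ and $\widetilde G$ if $\eta^*<a\le b<m+3$.
\end{prpstn}

\begin{proof}
The estimate follows from Lemmas~\ref{Lk}--\ref{Lperp}, since $n-\nu_1\le\eta$ and $\eta^*+2<m+3=n+\nu_1+2$. For the equation it suffices, by density, to use test functions $\psi(t,|x|)Y(x/|x|)$, with $\psi$ real and $Y$ a spherical harmonic of degree $j$. Estimate \eqref{Kest} with $a=b$ justifies Fubini's theorem. The angular integration leaves only the term of degree $j$ of the kernel, and \eqref{fund} gives the result. For $j=0$ we may take real parts in \eqref{fund}, because $\nu_0^2$ is real.
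\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

Let $w_0=u_0-U_0$, $\omega=\min\{\rho,\eta,m-\eta,1\}$ and $T_0=\min\{\frac S2,(M+1)^{-\frac2m}\}$. If $0<t<T_0$, $|v|\le M+1$ and $|z|\le|x|^{-\eta}$, then
\begin{align}
g'(U+v+z)&\le A|x|^{-2}+B,\label{g1}\\
\bigl|g'(U+v+z)-c|x|^{-2}\bigr|&\le At^{-\frac\omega2}|x|^{\omega-2}+B,\label{g2}
\end{align}
where $A$ depends only on $N,\alpha,C_U,\rho$, and $B$ depends also on $M$. Indeed, \eqref{g1} follows from \eqref{hypU} and $|z|\le1+|x|^{-m}$, and it implies \eqref{g2} for $|x|>\sqrt t$. For $|x|\le\sqrt t$, the choice of $T_0$ gives
\[
\bigl|\,|x|^m(U+v+z)-L\bigr|\le(2C_U+2)(|x|/\sqrt t)^\omega,
\]
and we use the fact that $|g'(y)-g'(L)|\le C|y-L|$ for $y$ in a bounded set.

Let $C_0$ be a constant for which \eqref{Kest} holds with $a=\eta$ and $b\in\{\eta,\eta+2-\omega\}$. We fix an integer $\ell\ge\max\{2,8A\}$ such that
\begin{equation}\label{ell}
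C_0A\int_0^1(1-\sigma)^{\frac\omega2-1}\sigma^{\ell-\frac\omega2}\dd\sigma\le\frac14 .
\end{equation}
We construct $u$ in the form $U+v+z$.

\Step1 The region $|x|>\sqrt t$. Let $\Pi$ be the truncation of real numbers to $[-M-1,M+1]$. Consider on $(0,T_0)$ the equation
\begin{equation}\label{eqv}
v=e^{t\Delta}w_0+D\bigl(1_{\{|x|>\sqrt t\}}[g(U+\Pi v)-g(U)]\bigr).
\end{equation}
By \eqref{g1}, the source is Lipschitz in $v$ with constant $P(t,x)=\frac{2A}{|x|^2+t}+B$. Let $\lambda=4N+8\ell$ and $\Theta=e^{2Bt}(|x|^2+\lambda t)^\ell$. Then
\[
(\partial_t-\Delta)\Theta\ge\Bigl(2B+\frac{\ell\lambda}{2(|x|^2+\lambda t)}\Bigr)\Theta\ge2P\Theta .
\]
Consequently $D(P\Theta)\le\frac12\Theta$ and $|e^{t\Delta}w_0|\le M\Theta$. By contraction in the norm $\|v/\Theta\|_{L^\infty}$, equation \eqref{eqv} has a solution with $|v|\le2M\Theta$.

The source in \eqref{eqv} is at most $P\min\{M+1,2M\Theta\}$, which is bounded. Thus $|v-e^{t\Delta}w_0|\le Ct$. For small $T$ we get $|v|\le M+1$, that is $\Pi v=v$, on $(0,T)$.

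Suppose $w_0\to0$ at infinity. Since $P\le2A+B$ for $|x|\ge1$, the number $\Lambda=\limsup_{|x|\to\infty}\sup_{t<T}|v|$ satisfies $\Lambda\le(2A+B)T\Lambda$. Hence $\Lambda=0$ for small $T$.

\Step2 The correction. Set
\begin{align*}
R&=1_{\{|x|\le\sqrt t\}}[g(U+v)-g(U)],\\
\mathcal Mz&=g(U+v+z)-g(U+v)-c|x|^{-2}z .
\end{align*}
We solve $z=G(\mathcal Mz+R)$ on $(0,T)$, in the closed unit ball for the norm $\|z\|=\|t^{-\ell}|x|^\eta z\|_{L^\infty}$. By \eqref{g2}, \eqref{Kest} and \eqref{ell},
\[
\|G(\mathcal Mz-\mathcal M\bar z)\|\le\bigl(\tfrac14+C_0BT\bigr)\|z-\bar z\| .
\]
Since $|v|\le2M\Theta$ and $\omega\le\eta$,
\[
|R|\le Ct^\ell|x|^{-2}1_{\{|x|\le\sqrt t\}}\le Ct^{\ell+\frac{\eta-\omega}2}|x|^{\omega-2-\eta},
\]
so that $\|GR\|\le CT^{\frac\eta2}$. As $\mathcal M0=0$, there is a fixed point $z$ if $T$ is small.

\Step3 Conclusion. By Proposition~\ref{Plin}, $w=v+z$ satisfies
\begin{equation}\label{eqw}
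\partial_tw-\Delta w=g(U+w)-g(U)
\end{equation}
in $\mathcal D'((0,T)\times\RNs)$. The right-hand side is locally bounded there, so $w$ is continuous. Moreover $|w|\le M+1+|x|^{-\eta}$, which is \eqref{est}. Both $g(U+w)$ and $g(U)$ are bounded by $C(1+|x|^{-m-2})$, which is locally integrable on $\R^N$.

Let $\zeta\in C_c^\infty(\R^N)$ equal $1$ near $0$. Multiplying a test function by $1-\zeta(x/\epsilon)$ produces commutator terms of size $O(\epsilon^{N-2-\eta})$. Letting $\epsilon\to0$, we see that \eqref{eqw} holds in $\mathcal D'((0,T)\times\R^N)$. This is \eqref{pert} for $u=U+w$. The initial condition and the behavior at infinity follow from Step~1 and $|z|\le t^\ell|x|^{-\eta}$. \qed

\section{Singular, radially symmetric profiles}\label{S5}

We assume \eqref{sub}. Writing $f(r)=r^{-m}v(s)$ with $s=\log r$, we obtain
\begin{equation}\label{ode}
v''+d(s)v'-\beta v+g(v)=0,\qquad d(s)=\frac\iota2e^{2s}-2(m-n),
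\end{equation}
where $\iota=1$ for profiles and $\iota=0$ for stationary solutions.

\begin{lmm}\label{Lprof}
\begin{enumerate}[{\rm(i)}]
\item There are $\rho>0$, $s_0\in\R$ and a disc $\mathcal O$ centered at $(L,0)$ with the following property. If $s_1\le s_0$ and $(v,v')(s_1)\in\mathcal O$, then $|v-L|+|v'|\le\frac L2e^{\rho(s-s_1)}$ for $s\le s_1$. If $v(-\infty)=L$, this applies for all sufficiently negative $s_1$.
\item Let $\iota=1$ and $s_1\in\R$. Then $|v|+e^{2s}|v'|$ is bounded on $[s_1,\infty)$, uniformly for $(v,v')(s_1)$ in a bounded set.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) The function $z=v-L$ satisfies $z''-2(m-n)z'+\alpha\beta z=O(z^2+e^{2s}|z'|)$. Both characteristic roots of the left-hand side have positive real part. Hence there are $\rho>0$ and a positive definite quadratic form $Q$ such that $\frac{\mathrm d}{\mathrm ds}Q(z,z')\ge2\rho Q(z,z')$ whenever $(z,z')$ and $e^{s}$ are small. This gives the first claim. If $v(-\infty)=L$, then $v'(-\infty)=0$ by the equation, which gives the second.

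(ii) The energy $\frac12v'^2-\frac\beta2v^2+\frac1{\alpha+2}|v|^{\alpha+2}$ has derivative $-d\,v'^2$, and $d>0$ for large $s$. So $v$ and $v'$ are bounded, and $|v''+dv'|\le C$. For large $s$ we have $(\frac{\mathrm d}{\mathrm ds}+d)e^{-2s}\ge\frac14$, and comparison yields $|v'|\le Ce^{-2s}$.
\end{proof}

Thus, for a singular profile, the limit $\mu$ in \eqref{ss} exists and
\begin{equation}\label{Ubd}
\begin{gathered}
\bigl|\,|x|^mU-L\bigr|\le C\min\{1,(|x|/\sqrt t)^\rho\},\qquad |\nabla U|\le C|x|^{-m-1},\\
|\nabla^2U|\le C|x|^{-m-2}\quad\text{for }|x|\le\sqrt t .
\end{gathered}
\end{equation}

\begin{prpstn}\label{Pmu}
For every $\mu\in\R$, there are singular profiles with $r^mf(r)\to\mu$ as $r\to\infty$ that have an arbitrarily large finite number of zeros.
\end{prpstn}

\begin{proof}
By \cite[Theorem~1.3]{CDNW1}, for each large $j$ there is a singular profile $f_j$ with exactly $j$ zeros and $r^mf_j(r)\to(-1)^j\mu_j$ as $r\to\infty$, where $0<\mu_j\to\infty$. Take $j$ large with $\mu_j>|\mu|$ and $(-1)^j\mu\ge0$. Let $v_0,v_1$ be the solutions of \eqref{ode} corresponding to $f_j,f_{j+1}$.

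Choose $s_1\le s_0$ such that the Cauchy data of $v_0$ and $v_1$ at $s_1$ lie in $\mathcal O$. The segment joining these data defines solutions $v_\theta$, $0\le\theta\le1$. By Lemma~\ref{Lprof}(i), each $v_\theta$ corresponds to a singular profile and is positive on $(-\infty,s_1]$. By Lemma~\ref{Lprof}(ii), $(v_\theta,v_\theta')$ depends continuously on $\theta$, uniformly on $[s_1,\infty)$.

Hence there is a first $\theta_*$ with $v_{\theta_*}(\infty)=\mu$, and $v_\theta(\infty)\ne0$ for $\theta<\theta_*$. All zeros are simple, so $v_\theta$ has exactly $j$ zeros for $\theta<\theta_*$.

If $s_2$ is large, then for every $\theta$ the function $e^{-s}$ is a positive strict supersolution of $y''+dy'+(|v_\theta|^\alpha-\beta)y=0$ on $[s_2,\infty)$. So $v_\theta$ has at most one zero there. Letting $\theta\uparrow\theta_*$ and using again that zeros are simple, we see that $v_{\theta_*}$ has $j-1$ or $j$ zeros.
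\end{proof}

\section{The linearization around a self-similar solution}\label{S6}

We assume \eqref{sub}, and let $U$ be given by \eqref{ss} for a singular profile. In this section, functions of $(t,x)$ are defined on $\R\times\RNs$ and vanish for $t<0$. Fix $q=N+3$ and let $Q_{t,r}=(t-r^2,t)\times\{r<|x|<2r\}$. We define Banach spaces $X_a$ and $Y_a$ by the norms
\[
\|z\|_{X_a}=\|\,|x|^az\|_{L^\infty},\qquad
\|F\|_{Y_a}=\sup_{t\in\R,\ r>0}r^{a+2-\frac{N+2}q}\|F\|_{L^q(Q_{t,r})}.
\]
Note that $X_{a+2}\hookrightarrow Y_a$.

We use the operator-valued Wiener lemma of Bochner and Phillips \cite{BP} (see also \cite[Preliminaries]{Pr}). \emph{Let $E$ be a complex Banach space and $J\in L^1(\R,\mathcal L(E))$. If $I-\int e^{-i\tau\sigma}J(\sigma)\dd\sigma$ is invertible for every $\tau\in\R$, then there is $J_1\in L^1(\R,\mathcal L(E))$ with $J_1=J+J*J_1$.} In that case $Z\mapsto Z+J_1*Z$ is a bounded right inverse of $Z\mapsto Z-J*Z$ on the space $C_b(\R,E)$ of bounded continuous functions.

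\begin{prpstn}\label{Pinv}
For every $a<m$ sufficiently close to $m$, there is a linear map $\mathcal R:Y_a\to X_a$ such that $z=\mathcal RF$ satisfies
\begin{gather}
\partial_tz-\Delta z-g'(U)z=F\quad\text{in }\mathcal D'(\R\times\RNs),\label{lin}\\
\|z\|_{X_a}+\|\,|x|^{-1}\nabla z\|_{Y_a}+\|\nabla^2z\|_{Y_a}\le C\|F\|_{Y_a}.\label{maxreg}
\end{gather}
If $U=\Phi$, this holds for all $a\in(\eta^*,m]$, and $\mathcal R$ does not depend on $a$.
\end{prpstn}

\begin{proof}
Let $\eta^*<a\le m$, so that $0<a<N-2$.

\Step1 Reduction to $F\in X_{a+2}$. We claim that $D$ is bounded from $Y_a$ to $X_a$. In the integral defining $DF(t,x)$, the set where $\frac{|x|}2<|y|<2|x|$ and $t-s<|x|^2$ contributes at most $C|x|^{-a}\|F\|_{Y_a}$, by H\"older's inequality. Elsewhere the heat kernel is at most $C(|x|^2+|y|^2+t-s)^{-\frac N2}$. This majorant is comparable to a constant on each $Q_{t',r}$ with $t'\le t$. Tiling by such sets, we bound the remaining contribution by
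\[
C\|F\|_{Y_a}\int_0^\infty\!\!\int_{\R^N}(|x|^2+|y|^2+s)^{-\frac N2}|y|^{-a-2}\dd y\dd s=C|x|^{-a}\|F\|_{Y_a}.
\]
This proves the claim.

Suppose that a bounded linear map $\mathcal R_0:X_{a+2}\to X_a$ solves \eqref{lin}. Then $\mathcal RF=DF+\mathcal R_0(g'(U)DF)$ solves \eqref{lin} for $F\in Y_a$, and \eqref{maxreg} follows from interior $L^q$ estimates.

\Step2 The case $U=\Phi$. Take $a'\in(\eta^*,a)$. By Proposition~\ref{Plin},
\[
|\widetilde GF(t,x)|\le C\|F\|_{X_{a+2}}\int_0^\infty|x|^{-a'}(|x|^2+s)^{-1-\frac{a-a'}2}\dd s=C|x|^{-a}\|F\|_{X_{a+2}} .
\]
So we can take $\mathcal R_0=\widetilde G$.

\Step3 Similarity variables. In general, write $g'(U)-c|x|^{-2}=V=t^{-1}V_1(x/\sqrt t)$. By \eqref{Ubd}, there is $\omega\in(0,\frac12]$ with $|V_1(y)|\le C|y|^{-2}\min\{1,|y|^{2\omega}\}$. In particular $|V|\le Ct^{-\frac\omega2}|x|^{\omega-2}$. Let $\mathcal Tz=\widetilde G(Vz)$. If $a_1,a_2\in(\eta^*,m+1)$, $|a_1-a_2|<\omega$ and $\lambda\ge0$, then Proposition~\ref{Plin} with $b=a_1+2-\omega$ shows that
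\begin{equation}\label{Test}
|z|\le t^\lambda|x|^{-a_1}\quad\Longrightarrow\quad|\mathcal Tz|\le Ct^{\lambda+\frac{a_2-a_1}2}|x|^{-a_2}.
\end{equation}

Let $E$ be the space of continuous functions $Z:\RNs\to\mathbb C$ such that $|y|^mZ\to0$ at $0$ and at $\infty$, with the norm $\sup|y|^m|Z|$. Write $z(t,x)=t^{-\frac m2}Z(\tau,x/\sqrt t)$ with $\tau=\log t$. By the homogeneity of $\widetilde\K$, the operator $\mathcal T$ becomes $Z\mapsto\int_0^\infty J(\sigma)Z(\tau-\sigma)\dd\sigma$, where
\[
(J(\sigma)Z)(x)=e^{\frac{m\sigma}2}\int\widetilde\K(1-e^{-\sigma},x,y)\,(V_1Z)(e^{\frac\sigma2}y)\dd y .
\]
Let $b=m+2-\omega$. For $a'\in(\eta^*,m]$, Proposition~\ref{Plin} gives
\begin{equation}\label{Jest}
|(J(\sigma)Z)(x)|\le Ce^{-(1-\frac\omega2)\sigma}|x|^{-a'}(|x|^2+1-e^{-\sigma})^{-\frac{b-a'}2}\sup_y|y|^b|V_1Z| .
\end{equation}
Taking $a'<m$ shows that $J(\sigma)$ maps $E$ to $E$. Taking $a'=m$ gives $\|J(\sigma)\|\le C(e^\sigma-1)^{\frac\omega2-1}$.

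Let $\chi_j\in C_c(\RNs,[0,1])$ equal $1$ for $\frac1j\le|y|\le j$. The operators $\chi_jJ(\sigma)\chi_j$ have continuous, compactly supported kernels. So they are compact and depend continuously on $\sigma$ in norm. They converge to $J(\sigma)$ in norm, locally uniformly in $\sigma>0$. This follows from \eqref{Jest} with $a'<m$ and the fact that $|y|^{2-\omega}V_1\to0$ at $0$ and at $\infty$. Hence $J\in L^1((0,\infty),\mathcal L(E))$, and its values are compact operators.

The transform $\widehat J(\lambda)=\int_0^\infty e^{-\lambda\sigma}J(\sigma)\dd\sigma$ is compact and analytic for $\re\lambda>-\frac12$. It tends to $0$ as $|\lambda|\to\infty$ with $\re\lambda\ge0$. By the analytic Fredholm theorem, $I-\widehat J(\lambda)$ is invertible at all but finitely many points of $\{\re\lambda\ge0\}$. Therefore the Wiener lemma applies to $1_{\{\sigma>0\}}e^{-\lambda\sigma}J(\sigma)$ for every sufficiently small $\lambda>0$.

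\Step4 Conclusion. Take such a $\lambda$, with $2\lambda<\min\{\omega,m-\eta^*\}$, and let $a=m-2\lambda$. Given $F\in X_{a+2}$ of norm $1$, set $z_0=\widetilde GF\in X_a$. The function $\mathcal Tz_0$ is continuous, by interior regularity. By \eqref{Test}, in similarity variables it is bounded by $Ce^{\lambda\tau}|y|^{-a_2}$ for each $a_2$ in a neighborhood of $m$. So it belongs to $e^{\lambda\tau}C_b(\R,E)$.

The Wiener lemma yields $z_1$, depending linearly on $F$, such that
\[
z_1-\mathcal Tz_1=\mathcal Tz_0,\qquad|z_1|\le Ct^\lambda|x|^{-m}.
\]
Taking the real part, we may assume that $z_1$ is real. By \eqref{Test} with $a_2=a$, the function $z_1=\mathcal Tz_0+\mathcal Tz_1$ is bounded in $X_a$. Finally $z=z_0+z_1$ satisfies $z=\widetilde G(F+Vz)$, and hence \eqref{lin}. We set $\mathcal R_0F=z$.
\end{proof}

\section{Proof of Theorems~\ref{T3} and~\ref{T4}}\label{S7}

Both existence results are contained in the following statement. Note that $\Phi$ is of the form \eqref{ss}, with $\mu=L$.

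\begin{prpstn}\label{Pmov}
Assume \eqref{sub}, and let $U,\mu$ be given by \eqref{ss}. Let either $a<m$ be as in Proposition~\ref{Pinv}, or $a=m$ and $U=\Phi$. Suppose that the initial value $u_0$ and the curve $\xi$ satisfy
\[
u_0-\mu|x|^{-m}=o(|x|^{-a})\ \text{ as }x\to0,\qquad|\xi(t)-\xi(s)|=o\bigl(|t-s|^{\frac{1+m-a}2}\bigr),
\]
the latter uniformly on some interval $[0,T_0]$. Then there is a solution along $\xi$ with $u(0)=u_0$ that satisfies \eqref{close}. If $U=\Phi$ and $u_0\ge0$, it is positive.
\end{prpstn}

\begin{proof}
We use small parameters $\kappa,\delta\in(0,1)$ and $T\le\min\{T_0,\delta^2/4\}$. The symbol $\varepsilon(r)$ denotes various nondecreasing functions, independent of these parameters, that tend to $0$ as $r\to0$.

\Step1 Straightening the curve. Extend $\xi$ by $0$ for $t<0$. Take $\phi\in C_c^\infty(1,2)$ with $\int\phi=1$, and set
\[
\Xi(t,r)=\int\xi(t-r^2\sigma)\phi(\sigma)\dd\sigma,\qquad\Psi_t(y)=y+\Xi(t,|y|).
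\]
Then $\Xi$ is smooth for $r>0$, it vanishes for $r\ge\sqrt t$, and $\Xi(t,0)=\xi(t)$. Differentiating the mollifier, whose derivatives have mean zero, we get
\begin{equation}\label{Xi}
r^{-1}|\Xi-\xi(t)|+|\partial_r\Xi|+r|\partial_r^2\Xi|+r|\partial_t\Xi|\le\varepsilon(r)r^{m-a}.
\end{equation}
So, for $\delta$ small and $t<T$, the map $\Psi_t$ is a uniformly bi-Lipschitz homeomorphism of $\R^N$. It sends $0$ to $\xi(t)$, is the identity for $|y|\ge\sqrt t$, and is a smooth diffeomorphism away from $0$.

By the chain rule, $u$ solves \eqref{NLH} away from the curve if and only if $\widetilde u(t,y)=u(t,\Psi_t(y))$ solves
\begin{equation}\label{straight}
\partial_t\widetilde u-\Delta\widetilde u=g(\widetilde u)+\mathcal P\widetilde u,\qquad y\ne0 .
\end{equation}
Here $\mathcal P$ is a linear differential operator which, by \eqref{Xi}, satisfies
\begin{equation}\label{Pest}
|\mathcal Pz|\le\varepsilon(|y|)\,|y|^{m-a}\,1_{\{|y|\le\sqrt t\}}\bigl(|\nabla^2z|+|y|^{-1}|\nabla z|\bigr).
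\end{equation}

\Step2 The fixed point. Let $w_0=u_0-\mu|y|^{-m}$ and $W=e^{t\Delta}w_0$. For each $\epsilon>0$ we have $|w_0|\le\epsilon|y|^{-a}+C_\epsilon$. Hence $t^{\frac j2}|\nabla^jW|\le C\epsilon(|y|^2+t)^{-\frac a2}+CC_\epsilon$ for $j\le2$. Together with \eqref{Ubd} and \eqref{Pest}, this gives, for $|y|\le1$,
\begin{equation}\label{West}
|W|\le\varepsilon(|y|)|y|^{-a},\qquad|\mathcal P(U+W)|\le\varepsilon(|y|)|y|^{-a-2}.
\end{equation}

Let $1_{\rm in}$ and $1_{\rm out}$ be the indicator functions of $(0,T)\times\{|y|<\delta\}$ and $(0,T)\times\{|y|\ge\delta\}$. Let $\mathcal E$ be the set of pairs $F=(F_1,F_2)$ with $F_1=1_{\rm in}F_1$, $F_2=1_{\rm out}F_2$ and
\[
\|F\|:=\|F_1\|_{Y_a}+T\|F_2\|_{L^\infty}\le\kappa .
\]
Put $z_1=\mathcal RF_1$, $z_2=DF_2$ and $\widetilde u=U+W+z_1+z_2$. Then \eqref{straight} holds on $(0,T)$ provided
\[
F=(1_{\rm in}\mathcal N(F),1_{\rm out}\mathcal N(F)),\qquad\mathcal N(F)=g(\widetilde u)-g(U)-g'(U)z_1+\mathcal P\widetilde u .
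\]

On $(0,T)$ we have $|z_2|\le\|F\|$. Moreover $z_2$ solves the heat equation on $(-\infty,T)\times\{|y|<\delta\}$. So $|y|^j|\nabla^jz_2|\le C\|F\|$ for $|y|\le\frac\delta2$ and $j\le2$.

For $|y|<\delta$ we have $|y|^m|\widetilde u-U|\le\varepsilon(\delta)+C\kappa$. Since $g'$ is homogeneous and locally uniformly continuous, and $|y|^mU$ is bounded,
\begin{equation}\label{gsmall}
|y|^2\,\bigl|g'(U+\theta(\widetilde u-U))-g'(U)\bigr|\le\varepsilon(\delta+\kappa),\qquad|y|<\delta,\ 0\le\theta\le1 .
\end{equation}
We also have $g'(U)\le C|y|^{-2}$ and $\|1_{\rm in}|y|^{-2}\|_{Y_a}\le C\delta^a$, which controls the terms containing $z_2$. Using \eqref{maxreg} and \eqref{Pest}--\eqref{gsmall}, we obtain for $F,\bar F\in\mathcal E$
\[
\|1_{\rm in}\mathcal N(0)\|_{Y_a}\le\varepsilon(\delta),\qquad
\|1_{\rm in}(\mathcal N(F)-\mathcal N(\bar F))\|_{Y_a}\le\varepsilon(\delta+\kappa)\|F-\bar F\| .
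\]
For $|y|\ge\delta$, the operator $\mathcal P$ vanishes and $U,W,z_1,z_2$ are bounded independently of $T$. Thus
\[
\|1_{\rm out}\mathcal N(0)\|_{L^\infty}\le C_\delta,\qquad
\|1_{\rm out}(\mathcal N(F)-\mathcal N(\bar F))\|_{L^\infty}\le C_\delta\|F-\bar F\| .
\]
Choosing first $\kappa$, then $\delta$, and then $T$ small, we get a contraction of $\mathcal E$, and hence a solution of \eqref{straight}.

\Step3 Behavior at the singularity. We claim that
\begin{equation}\label{little}
|y|^m(\widetilde u-U)\to0\quad\text{as }y\to0,\text{ uniformly in }t\in(0,T).
\end{equation}
This is clear if $a<m$. Let $a=m$ and $U=\Phi$. Only $z_1$ has to be considered. Set
\[
\Lambda=\lim_{r\to0}\|1_{\{|y|<r\}}F_1\|_{Y_m},\qquad\Lambda'=\limsup_{y\to0}\,\sup_{t<T}|y|^m|z_1| .
\]
For $r>0$, the function $1_{\{|y|\ge r\}}F_1$ belongs to $Y_{a'}$ for $a'\in(\eta^*,m)$. Its image under $\mathcal R$ is therefore $O(|y|^{-a'})$, and so $\Lambda'\le C\Lambda$. On the other hand, the identity $F_1=1_{\rm in}\mathcal N(F)$ and \eqref{Pest}--\eqref{gsmall} give $\Lambda\le\varepsilon(\delta+\kappa)\Lambda'$. Hence $\Lambda'=0$ if $\kappa$ and $\delta$ were chosen small, which proves \eqref{little}.

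By \eqref{Xi}, $|\Psi_t(y)-\xi(t)-y|\le\varepsilon(|y|)|y|$ for $|y|\le1$. Since $|\nabla U|\le C|y|^{-m-1}$, \eqref{little} implies \eqref{close}.

\Step4 The remaining properties. The function $u$ is continuous away from the curve, and $|u|\le C(1+|x-\xi(t)|^{-m})$. The function $z_1$ is continuous on $\R\times\RNs$ and vanishes for $t\le0$. So $u(t)\to u_0$ in $L^1_\Loc(\RNs)$, and the bound on $u$ upgrades this to $L^1_\Loc(\R^N)$.

To check the equation across the curve we use a cutoff argument (compare \cite{TY}). Multiply a test function by $1-\zeta(\Psi_t^{-1}(x)/\epsilon)$, with $\zeta$ as in Section~\ref{S4}. By \eqref{Xi}, the gradient of this factor is $O(\epsilon^{-1})$, and its Laplacian and time derivative are $O(\epsilon^{-2})$. The commutator terms are therefore $O(\epsilon^{N-2-m})$, which tends to $0$.

Finally, let $U=\Phi$ and $u_0\ge0$. For small $\kappa$ and $\delta$ we have $u>0$ for $|x|<\delta$. On $\{|x|>\frac34\delta\}$, $u$ is a bounded solution of a linear heat equation with bounded potential. The maximum principle shows that it is positive there too.
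\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4} and Corollary~\ref{Cor}]
The theorem is Proposition~\ref{Pmov} with $a<m$ close to $m$. For the corollary, apply the theorem to the profiles given by Proposition~\ref{Pmu}. By \eqref{close}, $u(t)$ has the required singularity, and
\[
t^{\frac1\alpha}u(t,\xi(t)+\sqrt t\,y)\to f(|y|)\quad\text{as }t\to0
\]
for each $y\ne0$. So $u(t)$ changes sign for small $t$ when $f$ does. For the same reason, solutions coming from different profiles cannot coincide near $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Proposition~\ref{Pmov} with $a=m$ shows that (b) implies (a), and gives the positivity.

Assume (a), and let $0<s<t<T$. Let $t'\in[s,t]$ maximize $|\xi(\cdot)-\xi(s)|$, and call the maximum $r$. We may assume $r>0$. Put $e=(\xi(t')-\xi(s))/r$. Fix a radial function $\psi\in C_c^\infty(\{|y|<1\})$ with $\psi\ge0$, $\psi\not\equiv0$, and let $\psi_r(x)=\psi(\frac{x-\xi(s)}r-3e)$.

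For $\sigma\in[s,t']$ and $x$ in the support of $\psi_r$, we have $r\le|x-\xi(\sigma)|\le5r$. There, $u(\sigma,x)=\Phi(x-\xi(\sigma))+o(r^{-m})$ uniformly as $r\to0$. Hence
\[
\int(u(t')-u(s))\psi_r=r^{N-m}(c_*+o(1)),
\]
where $c_*=\int[\Phi(y+2e)-\Phi(y+3e)]\psi(y)\dd y$ is positive and independent of $e$. Every translate of $\Phi$ is a stationary solution, so the same quantity equals
\[
\int_s^{t'}\!\!\int\bigl(u\Delta\psi_r+g(u)\psi_r\bigr)=(t'-s)\,o(r^{N-m-2}).
\]
By the uniform continuity of $\xi$, $r\to0$ as $t-s\to0$. Thus $|\xi(t)-\xi(s)|^2\le r^2=o(t-s)$, which is (b).
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S8}

Here $m\le n$. Steps~1--3 prove (i), and Step~4 reduces (ii) to (i).

Let $u$ be radially symmetric, and fix a small $\epsilon_0=\epsilon_0(N,\alpha)>0$. The sets
\[
\bigl\{t\in(0,T);\ \bigl|\,|x|^mu(t,x)-L\bigr|\le\epsilon_0\text{ for }0<|x|\le1/j\bigr\},\qquad j\ge1,
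\]
are closed in $(0,T)$ and cover it. By Baire's theorem, the union of their interiors is dense. Since $u$ is continuous, it suffices to prove that $u=\Phi$ on any open interval $I$ contained in one of these sets. Let $\delta=1/j$ be the corresponding radius.

The function $w=u-\Phi$ satisfies
\[
(\partial_t-H)w=|x|^{-2}p\,w,\qquad p=|x|^2\int_0^1g'(\Phi+\theta w)\dd\theta-c,
\]
and $|p|\le C|x|^m|w|\le C\epsilon_0$ for $t\in I$, $|x|\le\delta$. We say that $(P_a)$ holds if $|x|^aw$ is bounded on $I'\times\{0<|x|\le\delta\}$ for every compact $I'\subset I$. Thus $(P_m)$ holds.

\Step1 If $m=n$, then $(P_{m-\frac12})$ holds. For $t\in I$ and $s<\log\delta$, the function $z(t,s)=e^{ms}w(t,e^s)$ is smooth, because $u>0$ there. It satisfies
\[
e^{2s}z_t=z_{ss}+\mathcal F'(z),\qquad\mathcal F(z)=\int_0^z[g(L+\sigma)-\beta(L+\sigma)]\dd\sigma .
\]
If $\epsilon_0$ is small, then $\mathcal F(z)\ge\frac{\alpha\beta}4z^2$. By interior estimates, $z_s$ and $z_{ss}$ are bounded as $s\to-\infty$, locally uniformly in $t$. Since $z\to0$ for each $t$, interpolation shows that $z_s\to0$ for each $t$.

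Fix $\chi\in C_c^\infty(I)$. In the variable $\varrho=\frac12e^{2s}$, define
\[
P(\varrho)=\int\chi^2\Bigl(\frac12z_s^2+\mathcal F(z)\Bigr)\dd t .
\]
By dominated convergence, $P(\varrho)\to0$ as $\varrho\to0$. The equation and an integration by parts in $t$ give
\[
P'=\int\chi^2z_tz_s\dd t,\qquad
P''=\int\chi^2z_t^2\dd t-\frac1\varrho\int\chi\chi'\Bigl(\frac12z_s^2-\mathcal F(z)\Bigr)\dd t .
\]
By the Cauchy--Schwarz inequality, $P'^2\le2P\int\chi^2z_t^2$, and the last integral is $O(\sqrt P)$. Hence, for $\lambda>0$ and small $\varrho$,
\[
\bigl(\sqrt{P+\lambda}\bigr)''=\frac1{2\sqrt{P+\lambda}}\Bigl(P''-\frac{P'^2}{2(P+\lambda)}\Bigr)\ge-\frac C\varrho,
\]
with $C$ independent of $\lambda$. So $\sqrt P+C\varrho\log\varrho$ is convex near $0$, and it tends to $0$ at $0$. It follows that $\sqrt P\le C\varrho|\log\varrho|$ for small $\varrho$. Therefore $\int\chi^2w(t,r)^2\dd t\le Cr^{4-2m}\log^2r$.

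Now $w$ solves a heat equation with a potential that is $O(|x|^{-2})$. If $\chi=1$ near $I'$, then for $t\in I'$ and small $|x|$ the local maximum estimate yields
\[
|w(t,x)|^2\le C|x|^{-N-2}\int_{t-|x|^2}^t\int_{\frac{|x|}2<|y|<2|x|}w^2\le C|x|^{2-2m}\log^2|x| .
\]
This implies $(P_{m-\frac12})$.

\Step2 $(P_a)$ holds for every $a\in\R$. By Lemma~\ref{Lexp} and Step~1, $(P_a)$ holds for some $a\le m$ with $a<\eta$. It suffices to show that, for such $a$, $(P_a)$ implies $(P_{a-2})$.

Let $\widetilde w=\chi(t)\zeta(x)w$, where $\chi\in C_c^\infty(I)$ and $\zeta$ is a radial cutoff, equal to $1$ near $0$ and supported in $\{|x|<\delta\}$. Then
\[
|x|^2|(\partial_t-H)\widetilde w|\le|p|\,|\widetilde w|+C|x|^{2-a}.
\]
We apply Lemma~\ref{LA}(a) with the weight $\lambda|x|^{-a}+|x|^{2-a}$. Its constant $C_*$ does not depend on $\lambda>0$.

We can arrange that $C_*|p|\le\frac12$ on the support of $\chi\zeta$. If $a=m$, this is achieved by the choice of $\epsilon_0$. If $a<m$, then $|p|\le C|x|^{m-a}$, and we shrink the support of $\zeta$. Absorbing the term containing $p$, we obtain $|\widetilde w|\le C(\lambda|x|^{-a}+|x|^{2-a})$. Letting $\lambda\to0$ gives $(P_{a-2})$.

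\Step3 Unique continuation, following \cite{Poon}. Let $[t_1,t_2]\subset I$. On this time interval $w$ vanishes to infinite order at $x=0$. Hence $b=|x|^{-2}p$ is bounded on $[t_1,t_2]\times\RNs$. By interior estimates, $w$, $\nabla w$, $\nabla^2w$ and $\partial_tw$ are bounded there and vanish to infinite order at $x=0$.

For $\tau\ge\tau_1=-\log(t_2-t_1)$, set $W(\tau,y)=w(t_2-e^{-\tau},e^{-\frac\tau2}y)$. Then
\[
W_\tau=\mathcal AW+e^{-\tau}bW,\qquad\mathcal A=H-\tfrac12y\cdot\nabla .
\]
The operator $\mathcal A$ is symmetric in $L^2(e^{-|y|^2/4}\dd y)$ on the functions $W(\tau)$. Suppose $W(\tau_1)\ne0$. As long as $W\ne0$, the quotient $\Lambda=(\mathcal AW,W)/\|W\|^2$ satisfies
\[
\Lambda'=\frac2{\|W\|^2}\Bigl[\|\mathcal AW-\Lambda W\|^2+(\mathcal AW-\Lambda W,e^{-\tau}bW)\Bigr]\ge-Ce^{-2\tau}.
\]
Thus $\Lambda$ is bounded below, and so is $(\log\|W\|)'\ge\Lambda-Ce^{-\tau}$. It follows that $W$ never vanishes and that $\|W(\tau)\|\ge\|W(\tau_1)\|e^{-C(\tau-\tau_1)}$.

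But $|w|\le C_j|x|^j$ for all $j$, so $\|W(\tau)\|\le C_j'e^{-j\tau/2}$ for all $j$. This is a contradiction. Hence $w(t_1)=0$, and (i) is proved.

\Step4 Symmetry. Assume (ii). Let $O$ be an orthogonal matrix and $w(t,x)=u(t,x)-u(t,Ox)$, extended by $0$ for $t\le0$. This function has mean zero on each sphere $\{|x|=r\}$, and $|w|\le C(1+|x|^{-m})$. Since the initial value is radial,
\[
(\partial_t-H)w=|x|^{-2}p\,w\quad\text{on }(-\infty,T)\times\RNs,
\]
where now $p\to0$ uniformly as $x\to0$, and $|x|^{-2}p$ is bounded away from $x=0$. In particular $w$ is continuous.

Choose $a\in[m,m+1)$ different from all the numbers $n-\nu_j$. By Lemma~\ref{Lexp}, $a<n+\nu_1$. Let $C_*$ be given by Lemma~\ref{LA}(b), and choose $\delta$ such that $C_*|p|\le\frac12$ for $|x|\le2\delta$.

Suppose that $w=0$ for $t\le t_1$. In what follows, suprema are taken over $t<\min\{t_1+h,T\}$. Apply Lemma~\ref{LA}(b) to $\zeta w$, where $\zeta$ is radial, equals $1$ for $|x|\le\delta$ and vanishes for $|x|\ge2\delta$. After absorption we get
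\[
\Lambda:=\sup\frac{|w|}{1+|x|^{-a}}\le C\sup_{|x|\ge\delta}(|w|+|\nabla w|).
\]
Now use interior $L^q$ estimates, with $q=N+3$, on cylinders of radius $\frac\delta2$. Since $w$ vanishes for $t\le t_1$, they bound the right-hand side by $Ch^{\frac1q}\Lambda$. Hence $\Lambda=0$ for some $h>0$ independent of $t_1$.

Starting from $t_1=0$ and iterating, we obtain $w\equiv0$. So $u$ is radially symmetric, and (i) applies. \qed

\appendix

\section{An a priori estimate for the heat equation with inverse square potential}\label{SA}

The following lemma holds for all $\alpha>\frac2{N-2}$. It is proved by a rescaling argument of the kind used for elliptic equations in \cite{MP}.

\begin{lmm}\label{LA}
Consider one of the following situations.
\begin{enumerate}[{\rm(a)}]
\item $a_1,a_2<\eta$, and $w$ is radially symmetric.
\item $a_1=a_2<n+\nu_1$, $a_1\ne n-\nu_j$ for all $j\ge1$, and $w$ has mean zero on each sphere $\{|x|=r\}$.
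\end{enumerate}
There is $C_*=C_*(N,\alpha,a_1,a_2)$ with the following property. If $T\in\R$, $\varpi=A_1|x|^{-a_1}+A_2|x|^{-a_2}$ with $A_1,A_2>0$, $w\in C((-\infty,T)\times\RNs)$ and $w/\varpi$ is bounded, then
\[
\|w/\varpi\|_{L^\infty}\le C_*\bigl\|\,|x|^2\varpi^{-1}(\partial_t-H)w\bigr\|_{L^\infty}.
\]
\end{lmm}

\begin{proof}
Otherwise there are $w_i,\varpi_i$ for which the left-hand side equals $1$ and the norm on the right tends to $0$. Pick $(t_i,x_i)$ with $|w_i(t_i,x_i)|\ge\frac12\varpi_i(x_i)$. After a time translation, a parabolic dilation and multiplication by a constant, we may assume that $t_i=0$, $|x_i|=1$ and $A_1+A_2=1$. By interior estimates, a subsequence converges locally uniformly on $(-\infty,0]\times\RNs$ to a solution $w\not\equiv0$ of $\partial_tw=Hw$.

Some coefficient $v(t,r)$ in the expansion of $w$ in spherical harmonics is nonzero. Its degree is $j=0$ in case (a), and $j\ge1$ in case (b). With $\nu=\nu_j$, we have
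\[
\partial_tv=H_\nu v,\qquad|v|+r|\partial_rv|\le C(r^{-a_1}+r^{-a_2}),\qquad a_1,a_2<n+\re\nu .
\]
Green's formula gives, for $t_0<t<0$,
\begin{equation}\label{rep}
v(t,r)=\int_0^\infty k_\nu(t-t_0,r,s)\,v(t_0,s)\,s^{N-1}\dd s .
\end{equation}
Indeed, the boundary terms at $s=\epsilon$ are $O(\epsilon^{n+\re\nu-\max\{a_1,a_2\}})$, and those at infinity vanish by Gaussian decay.

Fix $r$. For $\re z>0$ we have $|I_\nu(z)|\le C|z|^{\re\nu}e^{|z|}$. Cauchy's formula on the circle $|t'-t|=\frac t2$ then gives, for $t\ge1+r^2$,
\[
|\partial_t^lk_\nu(t,r,s)|\le C_{l,r}\,t^{-1-l}s^{\re\nu-n}e^{-\frac{s^2}{8t}} .
\]
Differentiate \eqref{rep} $l$ times in $t$, with $l$ large, and let $t_0\to-\infty$. We find $\partial_t^lv=0$. So $v$ is a polynomial in $t$. Being bounded in $t$, it does not depend on $t$.

Hence $v$ is a linear combination of $r^{-n+\nu}$ and $r^{-n-\nu}$, or of $r^{-n}$ and $r^{-n}\log r$ if $\nu=0$. In case (a), $v=o(r^{-\eta})$ as $r\to0$. In case (b), $\nu$ is real and $|v|\le Cr^{-a_1}$ on $(0,\infty)$ with $a_1\ne n\pm\nu$. In both cases $v=0$, a contradiction.
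\end{proof}

\end{document}
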